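\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[text={6in,8in},centering]{geometry}
\usepackage{enumitem}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\AQ}{\operatorname{AQdim}}
\newcommand{\cmd}{\operatorname{cmd}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\grade}{\operatorname{grade}}
\newcommand{\height}{\operatorname{ht}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\odd}{\mathrm{odd}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

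\title[The cotangent complex over Koszul algebras]{Quillen's conjecture on the cotangent complex for Cohen--Macaulay Koszul algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Quillen's conjecture on the vanishing of Andr\'e--Quillen homology for graded quotients of Cohen--Macaulay Koszul algebras over a field of characteristic zero: if the cotangent complex has finite projective dimension, then that dimension is at most two. Over an arbitrary Koszul algebra $R$, we show that this dimension is either infinite or at most $2(\dim R-\depth R)+2$. The rings may be nonreduced, and no finiteness of flat or complete intersection dimension is assumed. The same bounds hold for large homomorphisms of graded algebras and for quotients of finite regularity. The proof separates off the linear part of a minimal model and compares the amplitudes of its finite stages with the poles of their Hilbert series.
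\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}\label{sec:intro}

Let $R\to S$ be a homomorphism of finite type between commutative noetherian rings. Its cotangent complex defines the Andr\'e--Quillen homology functors $D_i(S/R;-)$, and has projective dimension
\[
\AQ_R S=\sup\{\,i : D_i(S/R;-)\neq 0\,\}.
\]
The homomorphism is locally complete intersection exactly when $\AQ_RS\leq 1$. It is called \emph{quasi-complete intersection} when $\AQ_RS\leq 2$. For a surjection of local rings, this means that the Koszul homology of the kernel is the exterior algebra on a free $S$-module in degree one \cite{BMR,AHS}.

In 1970, Quillen conjectured that $\AQ_RS\leq 2$ whenever $\AQ_RS$ is finite \cite[Conjecture~5.6]{Quillen}. Our main result bounds $\AQ_RS$ when $R$ is a Koszul algebra, and the bound is Quillen's when $R$ is Cohen--Macaulay.

Throughout, $k$ is a field of characteristic zero. A \emph{graded algebra} is a finitely generated commutative $k$-algebra $R=\bigoplus_{w\geq0}R_w$ with $R_0=k$. It is \emph{standard} if it is generated by $R_1$, and \emph{Koszul} if $k$ has a linear free resolution over $R$. We write
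\[
\cmd R=\dim R-\depth R
\]
for the Cohen--Macaulay defect at the maximal graded ideal.

\begin{theorem}\label{thm:koszul}
Let $R\to S$ be a homomorphism of standard graded algebras, with $R$ Koszul. If $\AQ_RS$ is finite, then
\[
\AQ_RS\leq 2+2(\cmd R-\cmd S).
\]
The integer $\cmd R-\cmd S$ is even and nonnegative, and it is zero if and only if $R\to S$ is quasi-complete intersection.
\end{theorem}

\noindent In particular, a single bound, depending only on the dimension and depth of $R$, holds for all of its graded quotients of finite Andr\'e--Quillen dimension.

\begin{corollary}\label{cor:quillen}
Let $R$ be a graded algebra and let $I\subsetneq R$ be a homogeneous ideal. Quillen's conjecture holds for $R\to R/I$ in each of the following cases.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The algebra $R$ is Koszul and $\cmd R\leq1$. This includes all Cohen--Macaulay Koszul algebras, and hence all artinian ones.
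\item The algebra $R$ is Koszul and equidimensional, and $R_\fp$ is Cohen--Macaulay for at least one prime $\fp\supseteq I$.
\item There is a graded quasi-complete intersection surjection $Q\to R$, where $Q$ is Koszul and $\cmd Q\leq 1$.
\end{enumerate}
\end{corollary}

\noindent For example, (2) applies when $R$ is a Koszul homogeneous coordinate ring of a smooth projective variety and $I$ defines any nonempty closed subscheme of $\Proj R$.

\begin{remark}\label{rem:earlier}
When $S$ has finite flat dimension over $R$, the conjecture was proved by Avramov and Halperin in characteristic zero \cite{AH} and by Avramov in general \cite{Avramov99}. Briggs and Iyengar strengthened this to a rigidity theorem \cite{BI}. The conjecture was also known for surjections of finite complete intersection dimension \cite{Soto}, for algebra retracts \cite{AI}, and for maps of finite upper complete intersection dimension \cite{SLW}. Sch\"urg has recently treated positive characteristic \cite{Schurg}, by means of operations that are particular to that setting. Corollary~\ref{cor:quillen} needs no deformation or splitting of the homomorphism. This matters because there are quasi-complete intersection ideals of infinite complete intersection dimension, already with linear resolutions over graded artinian rings \cite[Theorem~3.5]{AHS}.

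Our results are a special case of the conjecture. We do not prove it for all $\QQ$-algebras, or even for all Koszul algebras. Remark~\ref{rem:limits} explains where the hypotheses enter.
\end{remark}

\bigskip

The proof of Theorem~\ref{thm:koszul} has two steps. Recall that the regularity of a finitely generated graded $R$-module $M$ is
\[
\reg_RM=\sup\{\,w-i : \Tor_i^R(k,M)_w\neq0\,\}.
\]
It is finite for every such $M$ when $R$ is Koszul, by a theorem of Avramov and Eisenbud \cite{AE}. The first step shows that, for a quotient of finite regularity, all higher Andr\'e--Quillen homology comes from the linear forms in the ideal.

\begin{theorem}\label{thm:factorization}
Let $S=R/I$ be a graded quotient of a graded algebra $R$, and set $\overline R=R/RI_1$. If $\AQ_RS$ and $\reg_RS$ are finite, then $\overline R$ has a linear free resolution over $R$, and the kernel of $\overline R\to S$ is generated by a regular sequence.
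\end{theorem}

The second step is numerical, and applies beyond finite regularity. Following Levin \cite{Levin}, a surjection $R\to S$ is \emph{large} if $\Tor^R(k,k)\to\Tor^S(k,k)$ is surjective.

\begin{theorem}\label{thm:main}
Let $S=R/I$ be a graded quotient of a graded algebra $R$, with $d=\AQ_RS$ finite. Assume one of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\reg_RS$ is finite;
\item $R\to S$ is large;
\item $D_i(S/R;k)=0$ for all odd $i\geq5$.
\end{enumerate}
Then $\delta=\cmd R-\cmd S$ is even and nonnegative, and $d\leq2\delta+2$. Moreover, $\delta=0$ if and only if $d\leq2$, and $d$ is even if $d\geq3$.
\end{theorem}

\noindent By case (c), no graded quotient of a Cohen--Macaulay graded algebra has Andr\'e--Quillen dimension three or four.

Avramov, Henriques, and \c{S}ega proved that $\delta=0$ for graded quasi-complete intersections, by comparing poles of Hilbert series \cite[Theorem~4.1]{AHS}. Theorem~\ref{thm:main} gives a converse, and we use their comparison at every stage of a minimal model. The key point is that each stage has bounded homology. We then measure the stage in two ways, by its top nonzero homology group and by the pole of its Euler characteristic. A variable of degree one or two changes the two measurements by equal amounts, and a variable of higher degree does not. The first measurement is modeled on the formula for the formal dimension of an elliptic space in rational homotopy theory \cite{FH,FHT}.

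\section{Minimal models and their fibers}\label{sec:models}

In this section, we recall minimal models and their relation to Andr\'e--Quillen homology. We then use derivations to show that certain variables are cycles in the fiber of the model. Fix a graded algebra $R$ with maximal graded ideal $\fm$, a homogeneous ideal $I\subseteq\fm$, and the quotient $S=R/I$.

Our dg algebras are graded-commutative and lie in nonnegative homological degrees. They also carry an internal grading, called the weight, that is preserved by the differential $\partial$. A homogeneous element $a$ has degree $|a|$, weight $\wt(a)$, and \emph{excess} $\wt(a)-|a|$. We write $C_{[j]}$ for the part of $C$ of excess $j$, so $\partial C_{[j]}\subseteq C_{[j+1]}$. A complex is \emph{bounded} if it has finitely many nonzero homology groups, and we set
\[
\sup C=\sup\{\,i: H_i(C)\neq0\,\}.
\]
For a set $V$ of homogeneous variables, $B[V]$ is the free graded-commutative extension of $B$. It is polynomial on the variables of even degree and exterior on those of odd degree. We write $kV$ for the span of $V$ and $(V)$ for the ideal that it generates.

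\subsection{Minimal models}\label{sec:minimal}

We refer to \cite[\S7.2]{Avramov98} and \cite[\S1]{Briggs} for the following facts. A \emph{minimal model} of $R\to S$ is a dg algebra resolution
\[
A=R[X]\xrightarrow{\ \sim\ }S,\qquad X=X_1\sqcup X_2\sqcup\cdots,
\]
where $X_i$ is a finite set of variables of degree $i$ and positive weight, and
\begin{equation}\label{eq:decomposable}
\partial X\subseteq \fm A+(X)^2 .
\end{equation}
It is constructed in stages $A_i=R[X_{\leq i}]$. The elements of $\partial X_1$ minimally generate $I$, and for $i\geq1$ the classes of $\partial X_{i+1}$ minimally generate $H_i(A_i)$. Thus $A_1$ is the Koszul complex on a minimal generating set of $I$. For $i\geq1$, we have
\begin{equation}\label{eq:connectivity}
H_0(A_i)=S\qquad\text{and}\qquad H_j(A_i)=0\quad\text{for }0<j<i .
\end{equation}
If $\sup A_i=0$, then the construction stops, and $X=X_{\leq i}$.

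In characteristic zero, $S\otimes_A\Omega_{A/R}$ represents the cotangent complex \cite{Quillen,AH}. By \eqref{eq:decomposable}, it is a minimal complex of graded free $S$-modules, so
\[
D_i(S/R;k)\cong kX_i .
\]
Hence $\AQ_RS$ is finite if and only if $X$ is finite, and it is then the largest degree of a variable. The \emph{fiber} of the model is
\[
F=k\otimes_RA=k[X].
\]
Its differential $\partial_F$ takes values in $(X)^2$, and its homology is $\Tor^R(k,S)$.

Let $K$ be the Koszul complex on $n$ homogeneous generators of $\fm$. We will use two standard properties of $K$; see \cite[\S1.6]{BH}.
\begin{enumerate}[label=(K\arabic*)]
\item The ideal $\fm$ annihilates $H(K\otimes_RC)$ for every complex $C$. If $M\neq0$ is a finitely generated graded module, then $H(K\otimes_RM)$ is finite dimensional and $\sup(K\otimes_RM)=n-\depth M$.
\item Let $C$ be a complex of graded modules whose homology modules are finitely generated. If $H_i(C)\neq0$, then $H_i(K\otimes_RC)\neq0$.
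\end{enumerate}
For (K2), adjoin the Koszul variables one at a time and apply Nakayama's lemma.

\subsection{The connecting map}\label{sec:connecting}

Let $k[Y]\xrightarrow{\sim}R$ be a minimal model of $R$ over $k$. Here $Y_0$ corresponds to a minimal set of algebra generators of $R$, and $\partial Y\subseteq(Y)^2$. We have $D_i(R/k;k)\cong kY_i$.

Cycles lift along surjective quasi-isomorphisms. We may therefore lift $A$, one stage at a time, to a dg algebra
\[
\widetilde A=k[Y][X]\qquad\text{with}\qquad R\otimes_{k[Y]}\widetilde A=A .
\]
It is a resolution of $S$ over $k$. By \eqref{eq:decomposable}, the linear part of its differential is a map
\[
\lambda\colon kX\longrightarrow kY .
\]
The complex $kY\oplus kX$, with this differential, computes $D_*(S/k;k)$. This gives the Jacobi--Zariski exact sequence
\begin{equation}\label{eq:JZ}
D_i(R/k;k)\longrightarrow D_i(S/k;k)\longrightarrow kX_i\xrightarrow{\ \lambda\ }kY_{i-1}.
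\end{equation}

\begin{lemma}\label{lem:weights}
Every variable in $X$ has nonnegative excess, and $\lambda$ is injective on the span of the variables of excess zero. If $R\to S$ is large, then $\lambda$ is injective.
\end{lemma}

\begin{proof}
We first show that the variables in $Y$ have positive excess. This is clear for $Y_0$. If it holds in degrees less than $i$ and $y\in Y_i$, then $\partial y$ is a nonzero element of $(Y)^2$ and has excess at least two. Hence $y$ has excess at least one.

The same argument, applied to $S$, shows that $D_*(S/k;k)$ lies in positive excess. By \eqref{eq:JZ}, so does $\ker\lambda$. Since $\lambda$ raises excess by one, it vanishes in negative excess. Thus $kX$ is zero in negative excess, and $\lambda$ is injective in excess zero.

In characteristic zero, the space of indecomposables of the algebra $\Tor^R(k,k)$ in degree $i+1$ is naturally $D_i(R/k;k)$, and likewise for $S$ \cite[\S7]{Quillen}. If $R\to S$ is large, the first map in \eqref{eq:JZ} is therefore surjective, and $\lambda$ is injective.
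\end{proof}

We call a variable \emph{linear} if it has excess zero. Write $X'$ for the set of linear variables in $X$, and $X''$ for its complement.

\subsection{Derivations of the fiber}\label{sec:derivations}

The following argument is of a kind used by Gulliksen for acyclic closures \cite{GL}, and by Oprea to split factors off the fiber of a rational fibration \cite{Oprea}.

\begin{proposition}\label{prop:cycles}
We have $\partial_FX'=0$. If $R\to S$ is large, then $\partial_F=0$.
\end{proposition}

\begin{proof}
Let $V=X'$ for the first assertion and $V=X$ for the second. In both cases $\lambda$ is injective on $kV$, by Lemma~\ref{lem:weights}.

For $f\in k[X]$, expand the differential of $\widetilde A$ as
\[
\partial f\equiv\partial_Ff+\sum_{y\in Y}y\,\theta_y(f)\pmod{(Y)^2}.
\]
Each $\theta_y$ is a derivation of $k[X]$, of degree $-|y|-1$ and weight $-\wt(y)$. Since $\partial Y\subseteq(Y)^2$, the part of $\partial^2f=0$ that is linear in $Y$ says that $\theta_y$ commutes with $\partial_F$ up to sign. For $v\in X$, the constant term of $\theta_y(v)$ is the coefficient of $y$ in $\lambda(v)$.

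Let $u\in V$. By injectivity of $\lambda$, some linear combination $\theta_u$ of the $\theta_y$ has degree $-|u|$, weight $-\wt(u)$, and satisfies
\begin{equation}\label{eq:theta}
\theta_u(v)\equiv\frac{\partial v}{\partial u}\pmod{(X)}\qquad\text{for all }v\in X.
\end{equation}
Indeed, only the variables $v$ with the same degree and weight as $u$ impose a condition, and these all lie in $V$.

Suppose the proposition fails, and choose $v\in V$ of least degree with $c=\partial_Fv\neq0$. For every $u\in V$, the element $\theta_u(v)$ is a polynomial in the variables of $V$ of degree less than $|v|$. When $V=X'$, this holds because $\theta_u(v)$ has excess zero. Hence $\theta_u(v)$ is a cycle, and
\[
\theta_u(c)=\pm\,\partial_F\theta_u(v)=0 .
\]
Let $c_p\neq0$ be the part of $c$ of lowest polynomial degree, say $p$. Then $p\geq2$. By \eqref{eq:theta}, the part of $\theta_u(c)$ of polynomial degree $p-1$ is $\partial c_p/\partial u$. Thus $\partial c_p/\partial u=0$ for all $u\in V$. Since $k$ has characteristic zero, $c_p$ involves no variable in $V$.

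If $V=X$, this is a contradiction. If $V=X'$, then $c_p$ is a polynomial of degree $p\geq 2$ in $X''$, and has excess at least two. This is again a contradiction, because $c$ has excess one.
\end{proof}

\section{The linear part of the model}\label{sec:linear}

In this section, we prove Theorem~\ref{thm:factorization}. We show that the linear variables generate a bounded dg subalgebra of $A$, over which $A$ is perfect. An amplitude inequality then shows that this subalgebra is a resolution. We assume throughout that $X$ is finite.

Let $v\in X'$. By Proposition~\ref{prop:cycles}, we have $\partial v\in\fm A$. Since $\partial v$ has excess one and all variables have nonnegative excess, it follows that $\partial v\in R_1\cdot k[X']$. Therefore
\[
A'=R[X']
\]
is a dg subalgebra of $A$. It is a linear complex of free $R$-modules, with $H_0(A')=\overline R$. The dg $A'$-module $A=A'[X'']$ is semifree, since it is filtered by the degrees of the monomials in $X''$. Set
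\[
F''=k\otimes_{A'}A=k[X''].
\]
The set $X''$ is finite and its elements have positive excess, so each $F''_{[j]}$ is finite dimensional.

\subsection{Two finiteness statements}

The first statement does not require any hypothesis on regularity.

\begin{lemma}\label{lem:linear-bounded}
The dg algebra $A'$ is bounded.
\end{lemma}

\begin{proof}
Set $C=K\otimes_RA'$ and $E=K\otimes_RA=C[X'']$. Both lie in nonnegative excess. By (K2), it suffices to show that $H(C)$ is finite dimensional.

Filter $C$ by the degrees of the monomials in $X'$. The successive quotients are direct sums of copies of $K$, shifted by monomials of excess zero. Since $H(K)$ is finite dimensional, we have $H(C)_{[j]}=0$ for $j\gg0$.

It remains to show that each $H(C)_{[j]}$ is finite dimensional, which we do by induction on $j$. Consider the exact sequence
\[
H(E/C)_{[j-1]}\longrightarrow H(C)_{[j]}\longrightarrow H(E)_{[j]} .
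\]
The last term is finite dimensional by (K1), because $H(E)=H(K\otimes_RS)$. The complex $E/C$ has a filtration whose successive quotients are direct sums of copies of $C$, one for each monomial $\mu\neq1$ in $X''$. Hence
\[
\dim H(E/C)_{[j-1]}\leq\sum_{i=1}^{j-1}\dim F''_{[i]}\cdot\dim H(C)_{[j-1-i]} .
\]
The right side is finite by induction, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:fiber-finite}
If $\reg_RS$ is finite, then $H(F'')$ is finite dimensional.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:cycles}, $k[X']$ is a dg subalgebra of $F$ with zero differential. The dg module $F$ is semifree over it, and $F''=k\otimes_{k[X']}F$.

For each $v\in X'$, adjoin a variable $v^*$ of degree $|v|+1$ and weight $\wt(v)$, with $\partial v^*=v$. Write $X^*$ for the set of these variables, all of which have excess $-1$. In characteristic zero, $k[X'][X^*]$ is a resolution of $k$. Hence $F[X^*]\to F''$ is a quasi-isomorphism.

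Filter $F[X^*]$ by polynomial degree in $X^*$. The successive quotients are direct sums of copies of $F$, shifted by monomials of nonpositive excess. Since $H(F)=\Tor^R(k,S)$, we obtain $H(F'')_{[j]}=0$ for $j>\reg_RS$. Each $F''_{[j]}$ is finite dimensional, so $H(F'')$ is finite dimensional.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:factorization}}

We use two published results. The \emph{amplitude} of a nonzero bounded complex is the difference between the largest and smallest degrees in which it has homology.
\begin{itemize}
\item J{\o}rgensen's amplitude inequality \cite{Jorgensen}. Let $B$ be a bounded commutative dg algebra in nonnegative degrees, with $B_0$ noetherian local and each $B_i$ finitely generated over $B_0$. Then every nonzero perfect dg $B$-module has amplitude at least that of $B$.
\item The theorem of Avramov and Halperin \cite{AH}; see also \cite{Avramov99}. A surjection of noetherian local $\QQ$-algebras with finite flat dimension and finite Andr\'e--Quillen dimension has kernel generated by a regular sequence.
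\end{itemize}

Assume that $\reg_RS$ is finite. The minimal semifree resolution of $A$ over $A'$ has a basis in bijection with a basis of $H(k\otimes_{A'}A)=H(F'')$. This is finite by Lemma~\ref{lem:fiber-finite}, so $A$ is perfect over $A'$. The dg algebra $A'$ is bounded by Lemma~\ref{lem:linear-bounded}, and $A$ has amplitude zero. After localizing at $\fm$, J{\o}rgensen's inequality gives $H_i(A')_\fm=0$ for $i>0$. These modules are graded, so they vanish. Thus $A'$ is a linear resolution of $\overline R$.

Since $A$ is semifree over $A'$, it follows that
\[
\overline R\otimes_{A'}A=\overline R[X'']
\]
is a resolution of $S$. It satisfies \eqref{eq:decomposable}, so it is a minimal model of $\overline R\to S$. It has finitely many variables, and its fiber $F''$ has finite dimensional homology. Hence $\overline R\to S$ has finite Andr\'e--Quillen dimension and finite flat dimension. By the theorem of Avramov and Halperin, its kernel is generated by a regular sequence. \qed

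\medskip

The last step also shows that
\begin{equation}\label{eq:degree-one}
X''\subseteq X_1 .
\end{equation}

\section{Amplitudes and Hilbert series}\label{sec:numerical}

In this section, we prove Theorem~\ref{thm:main}. We continue to assume that $X$ is finite. Write $X_\odd$ for the set of variables of odd degree. The three hypotheses of the theorem are used only through the following condition on the model:
\begin{equation}\tag{$*$}\label{eq:star}
\partial v\in\fm A+(X_\odd)\qquad\text{for every }v\in X_\odd .
\end{equation}

\begin{lemma}\label{lem:star}
Each of the hypotheses \textup{(a)}, \textup{(b)}, and \textup{(c)} of Theorem~\ref{thm:main} implies \eqref{eq:star}.
\end{lemma}

\begin{proof}
If $v\in X_1$, then $\partial v\in\fm$. Under (a), every other variable is linear by \eqref{eq:degree-one}, so $\partial X\subseteq\fm A$ by Proposition~\ref{prop:cycles}. Under (b), the same proposition gives $\partial X\subseteq\fm A$ directly. Under (c), it remains to consider $v\in X_3$. Then $\partial v$ has degree two, and \eqref{eq:decomposable} gives $\partial v\in\fm A+(X_1)^2$.
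\end{proof}

We assume \eqref{eq:star} for the rest of this section.

\subsection{Boundedness of the stages}\label{sec:bounded}

We begin with the effect of adjoining one variable.

\begin{lemma}\label{lem:one-variable}
Let $B$ be a dg $\QQ$-algebra, and let $B[v]$ be an extension with $|v|>0$ and $\partial v=c\in B$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Suppose $|v|$ is even, and $B[v]$ is bounded with nonzero homology. Then $B$ is bounded, and $\sup B[v]=\sup B-(|v|-1)$.
\item Suppose $|v|$ is odd, $B$ is bounded with nonzero homology, and $c$ annihilates the top homology group of $B$. Then $\sup B[v]=\sup B+|v|$. The condition on $c$ is automatic if $|v|\geq3$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|v|$ is even, then $\partial/\partial v$ is a surjective chain map from $B[v]$ to itself, of degree $-|v|$, with kernel $B$. This gives exact sequences
\[
H_{i+1}(B[v])\longrightarrow H_{i+1-|v|}(B[v])\longrightarrow H_i(B)\longrightarrow H_i(B[v]).
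\]
For $i>\sup B[v]$, the outer terms vanish and the middle map is an isomorphism. This proves (1), since $|v|\geq2$.

If $|v|$ is odd, then $B[v]=B\oplus vB$, and we have exact sequences
\begin{equation}\label{eq:odd-sequence}
H_{i-|v|+1}(B)\xrightarrow{\ c\ }H_i(B)\longrightarrow H_i(B[v])\longrightarrow H_{i-|v|}(B)\xrightarrow{\ c\ }H_{i-1}(B).
\end{equation}
Taking $i\geq\sup B+|v|$ proves (2).
\end{proof}

List the variables as $v_1,\dots,v_r$, in order of nondecreasing degree, and set $B_j=R[v_1,\dots,v_j]$. Thus $B_0=R$ and $B_r=A$.

\begin{proposition}\label{prop:bounded}
Each dg algebra $B_j$ is bounded.
\end{proposition}

\begin{proof}
We use descending induction on $j$, starting from $B_r=A$. Write $B=B_{j-1}$ and $v=v_j$, and assume that $B[v]$ is bounded. If $|v|$ is even, then $B$ is bounded by Lemma~\ref{lem:one-variable}. If $|v|=1$, then $B$ is a Koszul complex. We may therefore assume that $|v|\geq3$ is odd. Set $c=\partial v$ and $C=K\otimes_RB$.

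We claim that $c$ acts nilpotently on $H(C)$. Choose $w$ larger than every weight occurring in $H(K)$, and let $\overline K$ be the quotient of $K$ by its elements of weight at least $w$. Then $K\to\overline K$ is a quasi-isomorphism. So is $C\to\overline K\otimes_RB$, since $B$ is a complex of free $R$-modules in nonnegative degrees. The ideal of $B$ generated by the odd variables has vanishing $(r+1)$st power. By \eqref{eq:star}, it follows that $c^{\,w+r}\in\fm^wB$. Since $\fm^w\overline K=0$, the element $c^{\,w+r}$ acts as zero on $\overline K\otimes_RB$. This proves the claim.

The complex $C[v]=K\otimes_RB[v]$ is bounded. By \eqref{eq:odd-sequence}, applied to $C$, multiplication by $c$ is therefore injective on $H_i(C)$ for all $i\gg0$. Since $c$ has positive degree, the same is true of every power of $c$. By the claim, $H_i(C)=0$ for $i\gg0$, and $B$ is bounded by (K2).
\end{proof}

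\subsection{Depth and dimension}\label{sec:depth-dimension}

For $i\geq1$, set
\[
e_i=\#X_{2i}-\#X_{2i-1}\qquad\text{and}\qquad o_i=\sum_{j\geq i}e_j .
\]
For $i\geq2$, set $s_i=\sup A_{2i-2}$. This is finite by Proposition~\ref{prop:bounded}.

\begin{proposition}\label{prop:depth}
For $i\geq2$, we have
\begin{equation}\label{eq:s}
s_i=\sum_{j\geq i}(2j-1)e_j=(2i-1)o_i+2\sum_{j>i}o_j .
\end{equation}
Moreover, for every prime $\fp\supseteq I$,
\begin{equation}\label{eq:depth}
\depth R-\depth S=-\sum_{j\geq1}(2j-1)e_j=\grade(IR_\fp,R_\fp).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:one-variable} and Proposition~\ref{prop:bounded}, for $j\geq2$, adjoining a variable of degree $2j-1$ raises $\sup$ by $2j-1$. For $j\geq1$, adjoining a variable of degree $2j$ lowers it by $2j-1$. Since $\sup A=0$, this gives the first equality in \eqref{eq:s}. The second follows from $2j-1=(2i-1)+2(j-i)$.

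Apply the same count to the dg algebras $K\otimes_RB_j$. Now variables of degree one also raise $\sup$ by one, because $\fm$ annihilates the homology. Hence
\[
\sup(K\otimes_RS)=\sup K-\sum_{j\geq1}(2j-1)e_j ,
\]
and (K1) gives the first equality in \eqref{eq:depth}.

Finally, localize at $\fp$ and apply the count from $A_1$ to $A$. All of these stages have $H_0=S_\fp\neq0$, so we obtain
\[
\sup\,(A_1)_\fp=\#X_2+\sum_{j\geq2}(2j-1)e_j .
\]
By grade sensitivity of the Koszul complex \cite[Theorem~1.6.17]{BH}, the left side is $\#X_1-\grade(IR_\fp,R_\fp)$. This gives the second equality in \eqref{eq:depth}.
\end{proof}

We next compare Hilbert series, as in \cite[Theorem~4.1]{AHS}.

\begin{proposition}\label{prop:dimension}
We have $\dim R-\dim S=-o_1$, and $o_i\geq0$ for all $i\geq2$.
\end{proposition}

\begin{proof}
Write $h_M(t)$ for the Hilbert series of a finitely generated graded module $M$. Its pole at $t=1$ has order $\dim M$. The variables have positive weight, so each $A_m$ is finite dimensional in each weight. Taking Euler characteristics weight by weight gives
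\begin{equation}\label{eq:euler}
\sum_{j}(-1)^jh_{H_j(A_m)}(t)=h_R(t)\prod_{v\in X_{\leq m}}\bigl(1-t^{\wt(v)}\bigr)^{(-1)^{|v|+1}} .
\end{equation}
For $m\gg0$, the left side is $h_S(t)$. Comparing orders of poles at $t=1$ gives $\dim S=\dim R+o_1$.

Now take $m=2i-2$, with $i\geq2$. The pole of the right side of \eqref{eq:euler} has order
\[
\dim R+e_1+\dots+e_{i-1}=\dim S-o_i ,
\]
where a negative order denotes a zero. By Proposition~\ref{prop:bounded} and \eqref{eq:connectivity}, the left side is a finite alternating sum of Hilbert series of finitely generated graded $S$-modules. Its pole therefore has order at most $\dim S$, and hence $o_i\geq0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:star}, condition \eqref{eq:star} holds. Propositions~\ref{prop:depth} and~\ref{prop:dimension} give
\begin{equation}\label{eq:delta}
\delta=\sum_{j\geq1}(2j-2)e_j=2\sum_{i\geq2}o_i ,
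\end{equation}
and every term in the last sum is nonnegative. Thus $\delta$ is even and nonnegative. If $d\leq2$, then $\delta=0$ and there is nothing more to prove.

Assume $d\geq3$, and let $N\geq2$ be the integer with $d\in\{2N-1,2N\}$. For $2\leq i\leq N$, the construction of the minimal model does not stop at $A_{2i-2}$, so $s_i>0$. By \eqref{eq:connectivity}, it follows that
\begin{equation}\label{eq:gap}
s_i\geq2i-2\qquad(2\leq i\leq N).
\end{equation}
For $i=N$, formula \eqref{eq:s} reads $s_N=(2N-1)e_N$. Hence $o_N=e_N\geq1$. In particular, $X_{2N}$ is nonempty, so $d=2N$, and $\delta>0$ by \eqref{eq:delta}.

It remains to bound $d$. If $o_i\geq1$ for all $2\leq i\leq N$, then \eqref{eq:delta} gives $\delta\geq2(N-1)$, so $d\leq\delta+2$. Otherwise, let $i$ be the largest index in this range with $o_i=0$. Then
\[
\delta\geq2\sum_{j>i}o_j\geq2(N-i).
\]
Since $o_i=0$, the middle term equals $s_i$, by \eqref{eq:s}. Thus \eqref{eq:gap} also gives $\delta\geq2i-2$. Adding the two inequalities, we obtain $2\delta\geq2N-2$, so $d\leq2\delta+2$. \qed

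\section{Koszul algebras}\label{sec:koszul}

We now deduce the statements on Koszul algebras from Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:koszul}]
Factor the homomorphism as $R\to P\to S$, where $P$ is a polynomial ring over $R$ on finitely many variables of weight one and $P\to S$ is surjective. Then $P$ is Koszul and $\cmd P=\cmd R$. The Jacobi--Zariski sequence gives $D_i(S/R;-)\cong D_i(S/P;-)$ for $i\geq2$. We may therefore assume that $R\to S$ is surjective. Then $\reg_RS$ is finite by \cite{AE}, and the result is case (a) of Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quillen}]
Set $S=R/I$, assume that $\AQ_RS$ is finite, and write $\delta=\cmd R-\cmd S$.

In case (1), the integer $\delta$ is even and satisfies $0\leq\delta\leq\cmd R\leq1$. Hence $\delta=0$, and $\AQ_RS\leq2$ by Theorem~\ref{thm:koszul}.

In case (2), we have $\dim R-\dim S=\height I$, because $R$ is equidimensional and finitely generated over a field. Condition \eqref{eq:star} holds by Lemma~\ref{lem:star}. Since $R_\fp$ is Cohen--Macaulay, \eqref{eq:depth} gives
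\[
\depth R-\depth S=\grade(IR_\fp,R_\fp)=\height(IR_\fp)\geq\height I .
\]
Thus $\delta\leq0$, and $\AQ_RS\leq2$ by Theorem~\ref{thm:koszul}.

In case (3), consider the Jacobi--Zariski sequence
\[
D_i(R/Q;k)\longrightarrow D_i(S/Q;k)\longrightarrow D_i(S/R;k)\longrightarrow D_{i-1}(R/Q;k).
\]
The outer terms vanish for $i\geq4$, so $\AQ_QS$ is finite. By (1), we have $\AQ_QS\leq2$, and hence $\AQ_RS\leq3$. Therefore $R\to S$ satisfies hypothesis (c) of Theorem~\ref{thm:main}. That theorem excludes the value three, so $\AQ_RS\leq2$.
\end{proof}

\begin{remark}\label{rem:limits}
The Koszul hypothesis is used only to ensure that $\reg_RS$ is finite, and finite regularity is used only to obtain \eqref{eq:star}. Thus Quillen's conjecture for all graded quotients of Cohen--Macaulay graded algebras over $k$ would follow if every finite minimal model satisfied \eqref{eq:star}. We have not proved this. The grading is needed for Proposition~\ref{prop:dimension}, and we do not obtain the inequalities $o_i\geq0$ for local rings without a grading. Finally, when $\cmd R\geq2$, Theorem~\ref{thm:koszul} bounds the Andr\'e--Quillen dimension but does not in general show that it is at most two.
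\end{remark}

\begin{thebibliography}{BMR98}

\bibitem[Avr98]{Avramov98}
L.~L. Avramov, \emph{Infinite free resolutions}, Six lectures on commutative algebra, Progr. Math., vol.~166, Birkh\"auser, 1998, pp.~1--118.

\bibitem[Avr99]{Avramov99}
L.~L. Avramov, \emph{Locally complete intersection homomorphisms and a conjecture of Quillen on the vanishing of cotangent homology}, Ann. of Math. (2) \textbf{150} (1999), 455--487.

\bibitem[AE92]{AE}
L.~L. Avramov and D.~Eisenbud, \emph{Regularity of modules over a Koszul algebra}, J. Algebra \textbf{153} (1992), 85--90.

\bibitem[AH87]{AH}
L.~L. Avramov and S.~Halperin, \emph{On the non-vanishing of cotangent homology}, Comment. Math. Helv. \textbf{62} (1987), 169--184.

\bibitem[AH\c{S}13]{AHS}
L.~L. Avramov, I.~B. Henriques, and L.~M. \c{S}ega, \emph{Quasi-complete intersection homomorphisms}, Pure Appl. Math. Q. \textbf{9} (2013), 579--612.

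\bibitem[AI03]{AI}
L.~L. Avramov and S.~Iyengar, \emph{Andr\'e--Quillen homology of algebra retracts}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{36} (2003), 431--462.

\bibitem[BMR98]{BMR}
A.~Blanco, J.~Majadas, and A.~G. Rodicio, \emph{On the acyclicity of the Tate complex}, J. Pure Appl. Algebra \textbf{131} (1998), 125--132.

\bibitem[Bri22]{Briggs}
B.~Briggs, \emph{Vasconcelos' conjecture on the conormal module}, Invent. Math. \textbf{227} (2022), 415--428.

\bibitem[BI23]{BI}
B.~Briggs and S.~B. Iyengar, \emph{Rigidity properties of the cotangent complex}, J. Amer. Math. Soc. \textbf{36} (2023), 291--310.

\bibitem[BH98]{BH}
W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised ed., Cambridge Stud. Adv. Math., vol.~39, Cambridge Univ. Press, 1998.

\bibitem[FHT01]{FHT}
Y.~F\'elix, S.~Halperin, and J.-C. Thomas, \emph{Rational homotopy theory}, Grad. Texts in Math., vol.~205, Springer, 2001.

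\bibitem[FH79]{FH}
J.~B. Friedlander and S.~Halperin, \emph{An arithmetic characterization of the rational homotopy groups of certain spaces}, Invent. Math. \textbf{53} (1979), 117--133.

\bibitem[GL69]{GL}
T.~H. Gulliksen and G.~Levin, \emph{Homology of local rings}, Queen's Papers in Pure and Appl. Math., no.~20, Queen's University, 1969.

\bibitem[J{\o}r10]{Jorgensen}
P.~J{\o}rgensen, \emph{Amplitude inequalities for differential graded modules}, Forum Math. \textbf{22} (2010), 941--948.

\bibitem[Lev80]{Levin}
G.~Levin, \emph{Large homomorphisms of local rings}, Math. Scand. \textbf{46} (1980), 209--215.

\bibitem[Opr86]{Oprea}
J.~Oprea, \emph{Decomposition theorems in rational homotopy theory}, Proc. Amer. Math. Soc. \textbf{96} (1986), 505--512.

\bibitem[Qui70]{Quillen}
D.~Quillen, \emph{On the (co-)homology of commutative rings}, Applications of categorical algebra, Proc. Sympos. Pure Math., vol.~17, Amer. Math. Soc., 1970, pp.~65--87.

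\bibitem[Sch26]{Schurg}
T.~Sch\"urg, \emph{Quillen's finiteness conjecture for the cotangent complex in positive characteristic}, arXiv:2610.03208, 2026.

\bibitem[Sot00]{Soto}
J.~J.~M. Soto, \emph{Finite complete intersection dimension and vanishing of Andr\'e--Quillen homology}, J. Pure Appl. Algebra \textbf{146} (2000), 197--207.

\bibitem[SLW26]{SLW}
A.~J. Soto Levins and R.~Watson, \emph{Large homomorphisms on the homotopy Lie coalgebra}, arXiv:2605.03813, 2026.

\end{thebibliography}

\end{document}
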